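\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4,amssymb,amsmath,enumerate}

\newtheorem{thmgl}{Theorem}
\newtheorem{propgl}{Proposition}
\newtheorem{lemgl}{Lemma}
\newtheorem{corgl}{Corollary}
\theoremstyle{definition}
\newtheorem*{remsgl}{Remarks}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\mf s}
\newcommand{\g}{\mf g}
\newcommand{\bm}{\mathbf m}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Or}{{\rm O}}

\begin{document}

\title{Highest weight vectors on classical symmetric spaces}
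\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $0$ and let $(K,\s)$ be the isotropy representation of a classical symmetric space, for example $\GL_n$, $\Or_n$ or $\Sp_{2n}$ acting on its Lie algebra. For every closed $K$-stable subvariety $Y$ of the nilpotent cone of $\s$ and every highest weight, we give an explicit homogeneous basis of the space of highest weight vectors in $k[Y]$. The variety $Y$ need not be normal or irreducible. The basis vectors are coefficients of a single Pfaffian, selected by means of Littelmann's root operators for an affine root system. We deduce bases over the invariants for all modules of highest weight vectors in $k[\s]$. We also deduce a formula without signs for the graded multiplicities in the harmonic polynomials of Kostant and Rallis, valid for all classical symmetric pairs and all weights. The basis theorem for $Y$ also holds for cyclic quivers, with or without a bilinear form.
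\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification}. 13A50, 17B08, 17B37, 20G05.}
\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic $0$ and let $\mf k\oplus\s$ be the decomposition of a classical Lie algebra, or of the square of one, under an involution. A product $K$ of general linear, orthogonal and symplectic groups with Lie algebra $\mf k$ acts on $\s$ by conjugation. The ten families of such representations are listed in Section~\ref{ss.reps}. Three of them are the adjoint representations of the classical groups. Let $K^\circ$ be the identity component of $K$, let $TU$ be a Borel subgroup of $K^\circ$ and let $\mc N\subseteq\s$ be the cone of nilpotent elements. For a $K$-module $M$ we write $M^U_\chi$ for the space of highest weight vectors of weight $\chi$.

By the theorems of Kostant \cite{Kos} and Kostant--Rallis \cite{KR}, $k[\s]^U_\chi$ is a free $k[\s]^{K^\circ}$-module, and one obtains a basis by lifting a homogeneous basis of $k[\mc N]^U_\chi$. These theorems do not produce the basis vectors. For the conjugation action of $\GL_n$, Tange \cite{T} constructed spanning sets, and Dent and Tange \cite{DT} did so in arbitrary characteristic. At the end of \cite[Sect.~3.2]{T} the problem is posed to find explicit homogeneous bases, for $\mc N$ and more generally for the nilpotent orbit closures.

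For most symmetric pairs even a combinatorial rule for the degrees has been lacking. For the adjoint representations there are the rules of \cite{LS}, \cite{LL} and \cite{JK}. Frohmader \cite{Fro} gave rules for the pairs $(\GL_n,\Or_n)$ and $(\GL_{2n},\Sp_{2n})$ and raised the question of the remaining classical pairs. For these, and for cyclic quivers, there are formulas in a stable range \cite{HTW,FrH}. The coordinate rings of smaller orbit closures have been studied for $\GL_n$ in \cite{SW} and for spherical orbits in, for example, \cite{BCG}.

In this paper we solve the basis problem for all ten families and for every closed $K$-stable subvariety $Y$ of $\mc N$ (Theorem~\ref{thm.main}). To the label $\lambda$ of an irreducible $K$-module we attach a skew-symmetric matrix whose rows and columns are indexed by the boxes of $\lambda$. Its entries are linear combinations, with indeterminate coefficients $y_1,y_2,\ldots$, of entries of the powers of $X\in\s$. Each coefficient $u_{\lambda,\bm}$ of its Pfaffian, viewed as a polynomial in the $y_p$, is a highest weight vector. The theorem says which exponents $\bm$ give a basis on $Y$. They are read off from a finite set of paths, generated by root operators from the Jordan types that occur in $Y$. It follows that counting these exponents gives the graded multiplicities in $k[Y]$ (Corollary~\ref{cor.mult}). For $Y=\mc N$ we obtain bases of all the modules $k[\s]^U_\chi$ and the graded multiplicities in the harmonic polynomials for all classical symmetric pairs (Corollary~\ref{cor.free}).

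The method is a form of Brylinski's transmutation \cite{Br} in which the catalyst is an exterior algebra $\mc F$. The equivariant maps $Y\to\mc F$ form a cyclic module for the positive part $\mc U^+$ of an affine enveloping algebra, and the highest weight vectors in $k[Y]$ are coinvariants of this module. For an orbit closure it turns out to be a generalised Demazure module. We show that the annihilators of the generators of all these modules are spanned by subsets of one basis, the canonical basis of $\mc U^+$. This is what allows us to treat reducible $Y$, which is necessary because $\mc N$ itself can be reducible.

Section~\ref{s.prelim} fixes the notation, defines the functions $u_{\lambda,\bm}$ and states the results on Howe duality and canonical bases that we use. In Section~\ref{s.transmutation} we carry out the transmutation (Proposition~\ref{prop.transmutation}) and identify the resulting modules (Proposition~\ref{prop.fock}). In Section~\ref{ss.demazure} we find monomial bases for their coinvariants (Theorem~\ref{thm.demazure}), and in Section~\ref{ss.bases} we translate these back to $k[Y]$.

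We now indicate the origin of the ideas that are used. Pfaffian coefficients occur as generators of semi-invariants in \cite{LZ}. The Fock modules are those of \cite{Fre,KP}. For $\GL_n$ and a single Jordan block, a close relative of Proposition~\ref{prop.fock} is the realisation of local Weyl modules in \cite{CHNT}. Generalised Demazure modules and their crystals are due to Lakshmibai, Littelmann and Magyar \cite{LLM}, and their string parametrisation was studied by Fujita \cite{Fu}. Affine crystals were used to compute graded multiplicities in \cite{BMP} for type $A$ and in \cite{CKL} for line bundles on cotangent bundles of flag varieties of types $B$ and $C$. The proof of Lemma~\ref{lem.based} adapts Kashiwara's treatment of Demazure modules \cite{Ka2}; related compatibility results can be found in \cite{Ka4,FH}. Lemma~\ref{lem.triangular} is a version of the familiar triangularity between PBW monomials and the canonical basis.

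\section{Preliminaries}\label{s.prelim}
\subsection{The representations}\label{ss.reps}
Let $I$ be a finite set with a permutation $i\mapsto i+1$ and an involution $i\mapsto i^*$ which satisfy $(i+1)^*=i^*-1$ and together act transitively. Then $I$ is one cycle, or two cycles interchanged by $*$. Let $h$ be the length of a cycle. Fix signs $\sigma,\tau\in\{\pm1\}$. Let $V=\bigoplus_{i\in I}V_i$ be a nonzero finite dimensional vector space with a nondegenerate bilinear form such that $\la v',v\ra=\sigma\la v,v'\ra$, and $\la V_i,V_{i'}\ra=0$ for $i'\ne i^*$. Let $K$ be the group of isometries that stabilise every $V_i$, and put
$$\s=\{X\in\End(V)\mid XV_i\subseteq V_{i+1},\ \la Xv,v'\ra=\tau\la v,Xv'\ra\}\,.$$
The group $K$ has a factor $\GL(V_i)$ for each pair $i\ne i^*$, and a factor $\Or(V_i)$ or $\Sp(V_i)$ for each $i=i^*$. Let $\mc N$ be the set of nilpotent elements of $\s$.

If there are two cycles, then $\s$ is the space of representations of a cyclic quiver with $h$ vertices. The classical symmetric spaces are the following cases. Where there are two entries, they belong to $\sigma=1$ and $\sigma=-1$ respectively.
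$$\begin{array}{l|c|l|l}
I&\tau&K&\s\\\hline
\text{two cycles, }h=1&-1&\GL_n&\Mat_n\\
\text{two cycles, }h=2&-1&\GL_p\times\GL_q&\Mat_{pq}\oplus\Mat_{qp}\\
\text{one point}&-1&\Or(V);\ \Sp(V)&\mf{so}(V);\ \mf{sp}(V)\\
\text{one point}&1&\Or(V);\ \Sp(V)&S^2V;\ \ext^2V\\
\mb Z/2,\ i^*=i&-1&\Or_p\times\Or_q;\ \Sp_{2p}\times\Sp_{2q}&V_0\ot V_1\\
\mb Z/2,\ i^*=i+1&-1&\GL(V_0)&\ext^2V_0\oplus\ext^2V_0^*;\ S^2V_0\oplus S^2V_0^*
\end{array}$$

\subsection{Chords and highest weight vectors}\label{ss.chords}
Choose bases $(v_{i,s})$ of the $V_i$ such that $\la v_{i,s},v_{i^*,s'}\ra\ne0$ precisely when $s+s'=\dim V_i+1$. Let $T$ and $U$ consist of the diagonal and the upper unitriangular elements of $K^\circ$.

Fix an integer $r\ge4$ and a vector space $A$ which is a direct sum of lines $A_1,\ldots,A_r$, each with a chosen basis vector. The elements of $C=I\times\{1,\ldots,r\}$ are called {\it colours}. We order them lexicographically, using any order on $I$. For $c=(i,a)$ put $V_c=V_i\ot A_a$. This is a copy of $V_i$, with basis $(v_{c,s})$, and $V\ot A=\bigoplus_cV_c$.

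A {\it chord} is a triple $(c,d,j)$ of colours $c=(i,a)\le d=(i',a')$ and an integer $j\ge0$ with $(i+j)^*=i'$, where $c=d$ is allowed only if $\sigma\tau^j=-1$. We order the chords first by $j$, then by $d$, then by $c$, and call them $(c_p,d_p,j_p)$, $p=1,2,\ldots$. For $X\in\s$ let $\omega_p(X)$ be the alternating bilinear form on $V\ot A$ with
$$\omega_p(X)(v,v')=\la X^{j_p}v,v'\ra\qquad(v\in V_{c_p},\ v'\in V_{d_p})$$
which vanishes on all blocks $V_c\times V_d$ with $\{c,d\}\ne\{c_p,d_p\}$.

Let $\lambda=(\lambda^i)_{i\in I}$ be a tuple of partitions, each with at most $r$ columns. For $c=(i,a)$ let $l_c$ be the length of the $a$-th column of $\lambda^i$. We call $\lambda$ {\it admissible} if $l_c+l_d\le\dim V_c$ for all chords $(c,d,0)$. In that case put
$$v_\lambda=\bigotimes_{c}v_{c,1}\wedge\cdots\wedge v_{c,l_c}\in\bigotimes_c\ext^{l_c}V_c\subseteq\ext(V\ot A)\,,$$
and let $E_\lambda$ be the $K$-module generated by $v_\lambda$. Skew Howe duality \cite[Ch.~3,\,4]{H}, applied to each factor of $K$, gives the following.
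\begin{enumerate}
\item[(H)] The module $E_\lambda$ is irreducible. It consists of the vectors in $\bigotimes_c\ext^{l_c}V_c$ that are killed by the contractions with the $\omega_p$ for which $j_p=0$, and by the derivations induced by the identifications $V_{(i,a+1)}\to V_{(i,a)}$. Every irreducible $K$-module is isomorphic to $E_\lambda$ for a unique admissible $\lambda$, once $r$ is large enough.
\end{enumerate}

For a $K$-module $M$ put $M_\lambda=\{\phi(v_\lambda)\mid\phi\in\Hom_K(E_\lambda,M)\}$. If $K$ is connected, then $M_\lambda=M^U_\chi$, where $\chi$ is the weight of $v_\lambda$. In general $(E_\lambda)^U_\chi$ is zero or spanned by a vector $g_{\lambda,\chi}v_\lambda$. Here $g_{\lambda,\chi}$ is a product of reflections, each of which interchanges the two middle basis vectors of an orthogonal $V_i$ of even dimension. Therefore, for $r$ large enough,
\begin{equation}\label{eq.components}
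M^U_\chi=\bigoplus_{\lambda:\,(E_\lambda)^U_\chi\ne0}g_{\lambda,\chi}M_\lambda\,.
\end{equation}
So it suffices to consider the spaces $M_\lambda$.

Let $y_1,y_2,\ldots$ be indeterminates. We define polynomial functions $u_{\lambda,\bm}$ on $\s$, for finitely supported $\bm=(m_1,m_2,\ldots)$, by
\begin{equation}\label{eq.pfaffian}
\Pf\Big(\sum_py_p\,\omega_p(X)(v_{c,s},v_{d,s'})\Big)_{s\le l_c,\ s'\le l_d}=\sum_\bm u_{\lambda,\bm}(X)\prod_py_p^{m_p}\,.
\end{equation}
Equivalently, $u_{\lambda,\bm}(X)$ is the value on $v_\lambda$ of the exterior product $\prod_p\omega_p(X)^{m_p}/m_p!$. So $u_{\lambda,\bm}$ lies in $k[\s]_\lambda$ and is homogeneous of degree $\sum_pj_pm_p$.

\subsection{Jordan types}
The following normal form is well known. We recall the argument.

\begin{lemgl}\label{lem.jordan}
Let $X\in\mc N$. There are $I$-graded subspaces $P_\ell$, $\ell\ge1$, with $X^\ell P_\ell=0$ and $V=\bigoplus_\ell\bigoplus_{s<\ell}X^sP_\ell$, such that $X^{\ell-1}$ is injective on $P_\ell$ and $\la X^sP_\ell,X^{s'}P_{\ell'}\ra=0$ unless $\ell=\ell'=s+s'+1$.
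\end{lemgl}
\begin{proof}
Let $\ell$ be minimal with $X^\ell=0$ and let $P$ be a graded complement of $\ker X^{\ell-1}$. The form $\la X^{\ell-1}v,v'\ra$ is nondegenerate on $P$. Suppose $s<\ell-1$ is maximal with $\la X^sP,P\ra\ne0$. Define $\psi\in\End(P)$ by $\la X^{\ell-1}\psi v,v'\ra=\la X^sv,v'\ra$ and replace each $v\in P$ by $v-\frac12X^{\ell-1-s}\psi v$. The new $P$ is graded and has $\la X^{s'}P,P\ra=0$ for $s\le s'<\ell-1$. After finitely many steps we obtain $P_\ell$. Now continue with the orthogonal complement of $k[X]P_\ell$.
\end{proof}

The numbers $\mu_{\ell,i}(X)=\dim(P_\ell\cap V_i)$ form the {\it Jordan type} of $X$. They count the Jordan chains of length $\ell$ that start in $V_i$. Multiplication by $\zeta^{2s-\ell+1}$ on $X^sP_\ell$ is an element of $K$ which conjugates $X$ to $\zeta^2X$. So every closed $K$-stable $Y\subseteq\mc N$ is a cone and $k[Y]$ is graded.

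\subsection{Canonical bases}\label{ss.canonical}
Let $\g$ be a symmetrisable Kac--Moody algebra with set of simple roots $\Pi$ and Chevalley generators $e_\alpha,f_\alpha$. Let $\mc U^+$ be the enveloping algebra of the subalgebra $\mf n^+$ generated by the $e_\alpha$. For $\Lambda$ dominant, $L(\Lambda)$ is the irreducible module with highest weight vector $x_\Lambda$. Let $\bU\supseteq\bU^+$ be the quantised enveloping algebras over $\mb Q(q)$ and let $\bU_\alpha$ be the rank one subalgebra belonging to $\alpha$. We follow the conventions of \cite{Ka1}: crystal lattices are taken at $q=0$, and $e_\alpha(x_\Lambda\ot x)=x_\Lambda\ot e_\alpha x$. In a crystal, $\varepsilon_\alpha$ and $\varphi_\alpha$ are the numbers of times that $\tilde e_\alpha$ and $\tilde f_\alpha$ can be applied.

Let $\bB$ be the canonical basis of $\bU^+$. For $b\in\bB$ let $\varphi_\alpha(b)$ and $\varphi^*_\alpha(b)$ be the largest $n$ with $b\in e_\alpha^n\bU^+$ and $b\in\bU^+e_\alpha^n$ respectively. We need the following facts.
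\begin{enumerate}[(C1)]
\item The spaces $e_\alpha^n\bU^+$ and $\bU^+e_\alpha^n$ are spanned by subsets of $\bB$. Modulo $\bU^+e_\alpha^{n+1}$, right multiplication by the divided power $e_\alpha^{(n)}$ is a bijection from $\{b\mid\varphi_\alpha^*(b)=0\}$ to $\{b\mid\varphi_\alpha^*(b)=n\}$. See \cite[14.3.2]{Lu}.
\item The nonzero images of the $b\in\bB$ in an integrable lowest weight module $\bU^+/\sum_\alpha\bU^+e_\alpha^{n_\alpha+1}$ form its canonical basis. They give a crystal basis on which the two meanings of $\varphi_\alpha$ agree. See \cite[14.4]{Lu} and \cite{Ka1}.
\item Let $\mb L$ be a tensor product of modules $L(\Lambda)$. Its crystal consists of concatenations $\pi_1*\pi_2*\cdots$ of Lakshmibai--Seshadri paths, with Littelmann's root operators as $\tilde e_\alpha,\tilde f_\alpha$ \cite{Li,Ka3}. The module $\mb L$ has a bar involution compatible with that of $\bU$. It has bar-invariant elements $G(\pi)\equiv\pi\bmod q$, indexed by the crystal, which form a basis of both the integral form and the crystal lattice \cite[Thms.~2.7,\,2.9]{BW}. So a bar-invariant integral vector of the crystal lattice is determined by its class modulo $q$. In $L(\Lambda)\ot\mb L$ we have $G(\pi_\Lambda*\pi)=x_\Lambda\ot G(\pi)$, where $\pi_\Lambda$ is the straight path to $\Lambda$.
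\item Fix $\alpha$ and let $\mb L^{\ge l}$ be the sum of the irreducible $\bU_\alpha$-submodules of $\mb L$ of highest weight $\ge l$. It is spanned by the $G(\pi)$ with $\varepsilon_\alpha(\pi)+\varphi_\alpha(\pi)\ge l$. If $\varepsilon_\alpha(\pi)=0$ and $a\le\varphi_\alpha(\pi)=l$, then $f_\alpha^{(a)}G(\pi)\equiv G(\tilde f_\alpha^a\pi)$ modulo $\mb L^{\ge l+1}$. This is \cite[27.1.8]{Lu} for $\bU_\alpha$.
\end{enumerate}
These bases specialise at $q=1$ to bases of $\mc U^+$ and of the corresponding $\g$-modules, which we denote by the same symbols. The spanning statement in (C1) and all of (C4) remain true after specialisation.

\section{Transmutation by an exterior algebra}\label{s.transmutation}
Give $W=A\oplus A^*$ the bilinear form of symmetry $\sigma$ for which $A$ and $A^*$ are isotropic and dual to each other. Then $V\ot W$ is a quadratic space in which $V\ot A^*$ is dual to $V\ot A$. Our catalyst is its spin module
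$$\mc F=\ext(V\ot A^*)=\big(\ext(V\ot A)\big)^*\,.$$

\subsection{The loop algebra}\label{ss.loop}
Let $R$ be the algebra generated by orthogonal idempotents $1_i$, $i\in I$, with sum $1$, and an invertible element $t$, subject to $t1_i=1_{i+1}t$. It has an anti-involution with $1_i^*=1_{i^*}$ and $t^*=\tau t$. Together with the adjoint on $\End(W)$ this defines the Lie algebra
$$\mf L=\{\xi\in R\ot\End(W)\mid\xi^*=-\xi\}\,,$$
which is graded by the degree in $t$. For $X\in\s$ the substitution $t\mapsto X$ maps the part of degree $\ge0$ to $\mf{so}(V\ot W)$. So this part acts on $\mc F$ in a way that depends on $X$.

The element $t^h$ is central. The algebra $R\ot\End(W)$ is the algebra of $2hr\times2hr$ matrices over $k[t^{\pm h}]$, or a product of two copies interchanged by $*$. Since $W$ is hyperbolic, $[\mf L,\mf L]$ is a possibly twisted loop algebra. Its type is $A^{(1)}_{2hr-1}$ if there are two cycles. If there is one cycle, its type is $C^{(1)}_{hr}$ or $D^{(1)}_{hr}$ when $\tau^h=1$, and $A^{(2)}_{2hr-1}$ when $\tau^h=-1$. From now on $\g$ is the corresponding affine Kac--Moody algebra. Its derived algebra $\g'$ is the universal central extension of $[\mf L,\mf L]$, see \cite{Kac,Wi}.

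The elements of degree $0$ that stabilise all $A_a$ and $A_a^*$ form a Cartan subalgebra of $\mf L$. Let $\eta_c$ be its weight on $V_c^*\subseteq V\ot A^*$ and let $\delta$ record the degree in $t$. The real roots are
$$\pm(\eta_c+\eta_d+j\delta)\qquad\text{and}\qquad\eta_{(i,a)}-\eta_{(i+j,a')}+j\delta\,.$$
In the first family $(c,d,j)$ satisfies the conditions for a chord, except that $j$ may be any integer. In the second family $j\in\mb Z$ and $(i,a)\ne(i+j,a')$. The root vectors have the form $\xi-\xi^*$, where $\xi$ is $t^j1_i$ tensored with a matrix unit, and they have square zero in $R\ot\End(W)$. For $\beta=\sum_c n_c\eta_c+j\delta$ we call $\sum_cn_c\eta_c$ the {\it colour weight} of $\beta$, and we put $\deg\beta=j$ and $\kappa(\beta)=\frac12\sum_cn_c$. Put
$$\beta_p=\eta_{c_p}+\eta_{d_p}+j_p\delta\,.$$
A root vector for $\beta_p$ maps $V\ot A$ to $V\ot A^*$. Up to a nonzero constant it acts on $\mc F$ as multiplication by $\omega_p(X)$.

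Put $\epsilon_c=2^n\epsilon$ if $c$ is the $n$-th colour, where $\epsilon>0$ is so small that all $\epsilon_c<\frac18$. For real $\rho$ let $\phi_\rho$ be the linear function with $\phi_\rho(\delta)=1$ and $\phi_\rho(\eta_c)=\epsilon_c-\rho/2$. We take as positive roots
$$\Phi^+=\{\beta\mid\phi_{-1/2}(\beta)>0\}\,.$$
They all have degree $\ge0$, so $\mc U^+$ acts on $\mc F$ for every $X\in\s$. Let $\Pi$ be the set of simple roots and $\Pi_0$ the set of simple roots of degree $0$.

As $\rho$ increases from $-\frac12$, the function $\phi_\rho$ changes sign on $\pm\beta_1,\pm\beta_2,\ldots$, one pair at a time and in this order, and on no other roots. So there is a unique infinite reduced word $\alpha_1,\alpha_2,\ldots$ in $\Pi$ such that
$$\beta_p=w_{p-1}\alpha_p\,,\qquad\text{where }w_p=s_{\alpha_1}\cdots s_{\alpha_p}\,.$$
Let $p(\ell)$ be the number of chords with $j<\ell$. Then
\begin{equation}\label{eq.chamber}
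w_{p(\ell)}\Phi^+=\{\beta\mid\phi_{\ell-1/2}(\beta)>0\}\subseteq\{\beta\mid\deg\beta\ge\ell\kappa(\beta)\}\,.
\end{equation}

Put $N=p(\dim V)$. To $X\in\mc N$ we attach a sequence $\bL(X)=(\Lambda_1,\ldots,\Lambda_N)$ of dominant weights. We put $\Lambda_p=0$ unless $p=p(\ell)$ for some $\ell\ge1$. For $p=p(\ell)$ and $\gamma\in\Pi$ we put
\begin{equation}\label{eq.weights}
\la\Lambda_p,\gamma^\vee\ra=\begin{cases}
\mu_{\ell,i}(X)&\text{if }-w_p\gamma=\eta_c+\eta_d+(\ell-1)\delta,\ c=(i,a)\ne d,\\
\frac12\mu_{\ell,i}(X)&\text{if }-w_p\gamma=2\eta_c+(\ell-1)\delta,\ c=(i,a),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The form $\la X^{\ell-1}v,v'\ra$ is nondegenerate on $P_\ell$. This shows that the first value is symmetric in $c$ and $d$ and that the second is an integer.

\subsection{The transmuted module}
For $X\in\mc N$ let $J(X)\subseteq\mc U^+$ be the annihilator of $1\in\mc F$ under the action defined by $X$.

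\begin{propgl}\label{prop.transmutation}
Let $Y_0\subseteq\mc N$ be nonempty, let $Y$ be the closure of $K\cdot Y_0$ and let $\lambda$ be admissible. Send $\xi\in\mc U^+$ to the function $X\mapsto(\xi\cdot1)(v_\lambda)$, where $\xi$ acts by means of $X$. This induces an isomorphism from the part of colour weight $\sum_cl_c\eta_c$ of
$$\mc U^+\Big/\Big(\bigcap_{X\in Y_0}J(X)+\sum_{\gamma\in\Pi_0}e_\gamma\mc U^+\Big)$$
onto $k[Y]_\lambda$.
\end{propgl}
\begin{proof}
Let $M=\Hom_K(\mc F^*,k[Y])$ be the algebra of $K$-equivariant morphisms $Y\to\mc F$. It is a $\mc U^+$-module, where at the point $X$ we use the action defined by $X$. Since $K$ is reductive, every element of $M$ extends to an equivariant morphism on $\s$. By the first fundamental theorem for the classical groups, the invariants of $X\in\s$ and any number of vectors $v,v',\ldots$ are generated by the traces of $X^j$ on the $V_i$, $j>0$, and the products $\la X^jv,v'\ra$ (see \cite{P}). The traces vanish on $\mc N$. Antisymmetrising in the vectors of each colour, we see that $M$ is generated as an algebra by the $\omega_p$. Hence $M=\mc U^+\cdot1$. An element of $M$ is determined by its values on $Y_0$, so $M=\mc U^+/\bigcap_{X\in Y_0}J(X)$.

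The $e_\gamma$, $\gamma\in\Pi_0$, act on $\mc F$ independently of $X$ and commute with $K$. As $\Hom_K(-,k[Y])$ is exact,
$$M\Big/\sum_{\gamma\in\Pi_0}e_\gamma M=\Hom_K\Big(\bigcap_{\gamma\in\Pi_0}\ker(e_\gamma|\mc F^*),\,k[Y]\Big)\,.$$
The Lie algebra generated by these $e_\gamma$ is spanned by the positive root vectors of degree $0$. Their roots are the $\beta_p$ with $j_p=0$ and the $\eta_{(i,a')}-\eta_{(i,a)}$ with $a'>a$. On $\mc F^*=\ext(V\ot A)$ this Lie algebra is therefore generated by the operators in (H). So the part of colour weight $\sum_cl_c\eta_c$ is $\Hom_K(E_\lambda,k[Y])$. Evaluation at $v_\lambda$ identifies this space with $k[Y]_\lambda$.
\end{proof}

Next we determine $J(X)$. On an integrable $\g$-module put $\bar s_\alpha=\exp(f_\alpha)\exp(-e_\alpha)\exp(f_\alpha)$ and $\bar w_p=\bar s_{\alpha_1}\cdots\bar s_{\alpha_p}$. For a sequence $\bL=(\Lambda_1,\ldots,\Lambda_N)$ of dominant weights put
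$$x_{\bL}=\bar w_1x_{\Lambda_1}\ot\cdots\ot\bar w_Nx_{\Lambda_N}\in L(\Lambda_1)\ot\cdots\ot L(\Lambda_N)\,.$$

\begin{propgl}\label{prop.fock}
For $X\in\mc N$, the ideal $J(X)$ is the annihilator of $x_{\bL(X)}$ in $\mc U^+$. Furthermore, $f_\gamma x_{\bL(X)}=0$ for all $\gamma\in\Pi_0$.
\end{propgl}
\begin{proof}
By Lemma~\ref{lem.jordan}, $V$ is the orthogonal sum of the spaces $V(\ell)=k[X]P_\ell$. So as a $\mc U^+$-module $\mc F$ is the tensor product of the $\mc F_\ell=\ext(V(\ell)\ot A^*)$. Fix $\ell$ and put $P=P_\ell$ and $p=p(\ell)$. It suffices to embed $\mc F_\ell$ as a $\mc U^+$-module in an integrable $\g'$-module, in such a way that $1$ is killed by the $f_\gamma$, $\gamma\in\Pi_0$, and $\bar w_p^{-1}\cdot1$ is a highest weight vector of weight $\Lambda_p$. Indeed, such a vector generates a copy of $L(\Lambda_p)$ by \cite[Cor.~10.4]{Kac}.

Make $P[t,t^{-1}]$ into an $R$-module by giving $t^s(P\cap V_i)$ the grade $i+s$. Define a form on it by
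$$\la t^sv,t^{s'}v'\ra=\begin{cases}\tau^{s'}\la X^{\ell-1}v,v'\ra&\text{if }s+s'=\ell-1,\\0&\text{otherwise.}\end{cases}$$
Then $V(\ell)=P[t]/t^\ell P[t]$, with its form and with $X=t$. The Lie algebra $\mf L$ acts by skew operators on the quadratic space $Z=P[t,t^{-1}]\ot W$. The subspace
$$Z^+=(P[t]\ot A)\oplus(t^\ell P[t]\ot A^*)$$
is maximal isotropic. Let $\hat{\mc F}$ be the Fock module of the Clifford algebra of $Z$, generated by a vector $1$ with $Z^+\cdot1=0$. The only vectors killed by $Z^+$ are the multiples of $1$.

As in \cite{Fre,KP}, each $\xi\in\mf L$ acts on $\hat{\mc F}$ by a normally ordered quadratic expression $\hat\xi$ with $[\hat\xi,z]=\xi z$ for $z\in Z$. This is a projective representation, so it makes $\hat{\mc F}$ a $\g'$-module. A real root vector $\xi$ has square zero, so its image in $Z$ is isotropic. Hence $\hat\xi$ is a sum of commuting operators of square zero, of which only finitely many are nonzero on a given vector. So $\hat{\mc F}$ is integrable.

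The joint kernel of $t^\ell P[t]\ot W$ in $\hat{\mc F}$ is the spin module $\mc F_\ell$ of $V(\ell)\ot W$. A real root vector $\xi$ of degree $\ge0$ stabilises $P[t]\ot W$ and $t^\ell P[t]\ot W$. So $\hat\xi$ stabilises $\mc F_\ell$ and differs there from the action of $\xi$ defined by $X$ by a scalar. Both operators are nilpotent, so the scalar is zero. Thus $\mc F_\ell\subseteq\hat{\mc F}$ is an inclusion of $\mc U^+$-modules.

The Cartan subalgebra stabilises $Z^+$, so $1$ is a weight vector. A root vector for a real root $\beta$ with $\deg\beta\ge\ell\kappa(\beta)$ also stabilises $Z^+$. It therefore maps $1$ to a multiple of $1$, and so kills it. This applies to the $f_\gamma$, $\gamma\in\Pi_0$, and by \eqref{eq.chamber} to all real roots in $w_p\Phi^+$. So $\bar w_p^{-1}\cdot1$ is a highest weight vector. Let $\Lambda$ be its weight.

Let $\gamma\in\Pi$ and $\beta=w_p\gamma$. Then $\la\Lambda,\gamma^\vee\ra$ is the largest $n$ such that the $n$-th power of a root vector for $-\beta$ does not kill $1$. Consider the integer $\psi(\beta)=2\deg\beta-(2\ell-1)\kappa(\beta)$. By \eqref{eq.chamber} it is $\ge0$, and all roots with $\psi>0$ lie in $w_p\Phi^+$. Suppose $\psi(\beta)\ge2$. If some $\eta_c$ occurs in $\beta$ with a positive coefficient, subtract from $\beta$ a root $\eta_c+\eta_{c'}+\ell\delta$. Otherwise choose an $\eta_c$ that occurs in $\beta$ and subtract a root $-(\eta_c+\eta_{c'}+(\ell-1)\delta)$. In both cases we choose $c'$ different from the colours in $\beta$. The subtracted root has $\psi=1$ and the difference is again a root. This contradicts the fact that $\beta$ is simple in $w_p\Phi^+$.

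So $\psi(\beta)\le1$, and $(\kappa(\beta),\deg\beta)$ is $(0,0)$, $(1,\ell)$ or $(-1,1-\ell)$. In the first two cases $\deg(-\beta)=\ell\kappa(-\beta)$, so $\la\Lambda,\gamma^\vee\ra=0$. In the third case $-\beta$ is the root of a chord $(c,d,\ell-1)$, with $c=(i,a)$ say. Its root vector acts on $\mc F_\ell$ as multiplication by an alternating form. The rank of this form is $2\mu_{\ell,i}(X)$ if $c\ne d$ and $\mu_{\ell,i}(X)$ if $c=d$. Its largest nonzero power is half its rank, so $\Lambda$ is given by \eqref{eq.weights}.
\end{proof}

\section{Canonical bases and highest weight vectors}\label{s.bases}
\subsection{Monomial bases for generalised Demazure modules}\label{ss.demazure}
In this subsection $\g$ may be any symmetrisable Kac--Moody algebra and $\alpha_1,\ldots,\alpha_N$ any reduced word. We define $\bar w_p$, $\beta_p$ and $x_{\bL}$ as above. Put $e_{\beta_p}=\bar w_{p-1}(e_{\alpha_p})$ and
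$$e^\bm=e_{\beta_1}^{(m_1)}\cdots e_{\beta_N}^{(m_N)}\in\mc U^+\qquad(\bm\in\mb Z_{\ge0}^N)\,.$$
We order the tuples $\bm$ lexicographically.

Let $\bL$ be a sequence of $N$ dominant weights. We define finite sets of paths $\mc B_{N+1},\ldots,\mc B_1$. The set $\mc B_{N+1}$ consists of the trivial path, and
\begin{equation}\label{eq.paths}
\mc B_p=\{\tilde f_{\alpha_p}^{\,a}(\pi_{\Lambda_p}*\pi)\mid\pi\in\mc B_{p+1},\ a\ge0\}\setminus\{0\}\,.
\end{equation}
We put $\mc B(\bL)=\mc B_1$. The {\it exponent} $\bm(\pi)$ of $\pi\in\mc B(\bL)$ is obtained by undoing these steps. Starting from $\pi_1=\pi$, define $m_p$ and $\pi_{p+1}$ by
\begin{equation}\label{eq.exponent}
m_p=\varphi_{\alpha_p}(\pi_p)\,,\qquad\tilde e_{\alpha_p}^{\,\varepsilon_{\alpha_p}(\pi_p)}\pi_p=\pi_{\Lambda_p}*\pi_{p+1}\,.
\end{equation}
Part (ii) of the next lemma shows that this makes sense. Clearly $\bm(\pi)$ and $\bL$ determine $\pi$.

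Put $\mb L_p=L(\Lambda_p)\ot\cdots\ot L(\Lambda_N)$. Let $x_p\in\mb L_p$ be the vector $x_{(\Lambda_p,\ldots,\Lambda_N)}$ for the word $\alpha_p,\ldots,\alpha_N$, and let $x_{N+1}=1$. The word is reduced, so $e_{\alpha_p}$ kills every tensor factor of $x_{\Lambda_p}\ot x_{p+1}$. Hence $x_p=f_{\alpha_p}^{(n)}(x_{\Lambda_p}\ot x_{p+1})$, where $n$ is the value on $\alpha_p^\vee$ of the weight of $x_{\Lambda_p}\ot x_{p+1}$. We use this formula to define $x_p$ in the quantised module as well. There too it is a tensor product of extremal weight vectors.

\begin{lemgl}\label{lem.based}\
\begin{enumerate}[{\rm(i)}]
\item The map $b\mapsto bx_p$ is a bijection from $\{b\in\bB\mid bx_p\ne0\}$ onto $\{G(\pi)\mid\pi\in\mc B_p\}$.
\item For $p\le N$, the set $\mc B_p$ is a union of $\alpha_p$-strings whose top elements lie in $\pi_{\Lambda_p}*\mc B_{p+1}$.
\end{enumerate}
\end{lemgl}
\begin{proof}
We work over $\mb Q(q)$ and use descending induction on $p$. The case $p=N+1$ is trivial. Put $\alpha=\alpha_p$ and $z=x_{\Lambda_p}\ot x_{p+1}$, and let $n$ be as above. Then
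$$x_p=f_\alpha^{(n)}z\,,\qquad e_\alpha^{(n)}x_p=z\,,\qquad e_\alpha^{n+1}x_p=f_\alpha x_p=0\,.$$
By the induction hypothesis and (C3), $z$ is bar-invariant and integral. So the same holds for $x_p$.

Put $Q_n=\bU^+/\bU^+e_\alpha^{n+1}$. Apply (C2) with $n_\alpha=n$ and the other $n_\gamma$ arbitrarily large. This shows that $Q_n$ is an integrable $\bU_\alpha$-module in which $f_\alpha\cdot1=0$, and that $\bB_n=\{b\mid\varphi_\alpha^*(b)\le n\}$ gives a crystal basis of it. For $b\in\bB_n$ of weight $\nu$ we have in this crystal
$$\varepsilon_\alpha(b)=\varphi_\alpha(b)-\la\nu,\alpha^\vee\ra+n\,.$$
If $n>0$ and $b\in\bB_{n-1}$, then the same expression with $n-1$ in place of $n$ is $\ge0$, so $\varepsilon_\alpha(b)>0$ in $Q_n$. Hence the top element of every $\alpha$-string in $\bB_n$ has $\varphi_\alpha^*=n$.

The elements of $\bB\setminus\bB_n$ kill $x_p$. The map $\vartheta:Q_n\to\mb L_p$, $\xi\mapsto\xi x_p$, is $\bU_\alpha$-linear, because $1$ and $x_p$ are both killed by $f_\alpha$ and both have weight $-n$ for $\bU_\alpha$. If $\varphi^*_\alpha(b)=n$, then by (C1) $b=b'e_\alpha^{(n)}$ in $Q_n$ for a unique $b'\in\bB$ with $\varphi_\alpha^*(b')=0$, and
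$$\vartheta(b)=b'z=x_{\Lambda_p}\ot b'x_{p+1}\,.$$
Every $b'\in\bB$ with $b'x_{p+1}\ne0$ arises in this way, since $e_\alpha x_{p+1}=0$. By the induction hypothesis and (C3), $\vartheta$ therefore maps the $b$ with $\varphi_\alpha^*(b)=n$ and $\vartheta(b)\ne0$ bijectively onto the $G(\pi_{\Lambda_p}*\pi)$, $\pi\in\mc B_{p+1}$.

By Nakayama's Lemma, the crystal lattice of $Q_n$ is spanned by the vectors $\tilde f_\alpha^ab$ with $b$ the top of a string. The map $\vartheta$ commutes with $\tilde e_\alpha$ and $\tilde f_\alpha$, so it maps this lattice into that of $\mb L_p$. Modulo $q$ it sends each string of $\bB_n$ either to zero or bijectively onto a string whose top lies in $\pi_{\Lambda_p}*\mc B_{p+1}$. Different strings have different nonzero images, because their tops do. The union of the image strings contains $\pi_{\Lambda_p}*\mc B_{p+1}$, so it equals $\mc B_p$. This proves (ii).

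Finally, for each $b\in\bB_n$ the vector $bx_p$ is bar-invariant and integral and lies in the crystal lattice. By (C3) it is zero or $G(\pi)$, according to whether its class modulo $q$ is zero or $\pi$. This proves (i).
\end{proof}

From now on $q=1$.

\begin{lemgl}\label{lem.triangular}
Let $\pi\in\mc B(\bL)$. The coefficient of $G(\pi)$ in $e^\bm x_{\bL}$ is $1$ if $\bm=\bm(\pi)$ and $0$ if $\bm>\bm(\pi)$.
\end{lemgl}
\begin{proof}
We use induction on $N$. Put $\alpha=\alpha_1$ and let $e'$ be the monomial with exponents $m_2,\ldots,m_N$ for the word $\alpha_2,\ldots,\alpha_N$. Since $e'\in\mc U^+$, we have
$$e^\bm x_{\bL}=e_\alpha^{(m_1)}\bar s_\alpha z\,,\qquad\text{where }z=x_{\Lambda_1}\ot e'x_2\,.$$
Put $m=\varphi_\alpha(\pi)$, $a=\varepsilon_\alpha(\pi)$ and $l=m+a$, so that $\tilde e_\alpha^a\pi=\pi_{\Lambda_1}*\pi_2$. If $\bm=\bm(\pi)$, then by induction $z$ has the weight of $\tilde e_\alpha^a\pi$, so $e^\bm x_{\bL}$ has the weight of $\pi$. We may therefore assume in all cases that $e^\bm x_{\bL}$ has the weight of $\pi$. Then the weight of $z$ takes the value $l+2(m_1-m)$ on $\alpha^\vee$.

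If $m_1>m$, then $z$ lies in $\mb L_1^{\ge l+1}$, and hence so does $e^\bm x_{\bL}$. By (C4) the coefficient is $0$. If $m_1=m$, then $z\in\mb L_1^{\ge l}$ is killed by $e_\alpha$ modulo $\mb L_1^{\ge l+1}$. So $e_\alpha^{(m)}\bar s_\alpha z\equiv f_\alpha^{(a)}z$ modulo $\mb L_1^{\ge l+1}$. By (C4) the required coefficient is that of $G(\pi_{\Lambda_1}*\pi_2)=x_{\Lambda_1}\ot G(\pi_2)$ in $z$. This is the coefficient of $G(\pi_2)$ in $e'x_2$, to which the induction hypothesis applies.
\end{proof}

\begin{thmgl}\label{thm.demazure}
Let $\mc S$ be a nonempty set of sequences of $N$ dominant weights. Let $\Pi_0\subseteq\Pi$ be such that $f_\gamma x_{\bL}=0$ for all $\gamma\in\Pi_0$ and $\bL\in\mc S$. Put
$$\mc M=\{\bm(\pi)\mid\bL\in\mc S,\ \pi\in\mc B(\bL),\ \tilde f_\gamma\pi=0\text{ for all }\gamma\in\Pi_0\}\,.$$
Then the images of the $e^\bm$, $\bm\in\mc M$, form a basis of
$$\mc U^+\Big/\Big(\bigcap_{\bL\in\mc S}\Ann(x_{\bL})+\sum_{\gamma\in\Pi_0}e_\gamma\mc U^+\Big)\,.$$
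\end{thmgl}
\begin{proof}
Put $\bB(\bL)=\{b\in\bB\mid bx_{\bL}\ne0\}$. By Lemma~\ref{lem.based}, $\Ann(x_{\bL})$ is spanned by $\bB\setminus\bB(\bL)$. Together with (C1) this shows that the quotient in the theorem has the basis
$$\bB'=\Big\{b\in\bigcup_{\bL\in\mc S}\bB(\bL)\ \Big|\ \varphi_\gamma(b)=0\text{ for all }\gamma\in\Pi_0\Big\}\,.$$

We first attach exponents to the elements of $\bB'$. Let $b\in\bB(\bL)$ and $bx_{\bL}=G(\pi)$. The coefficient of $b$ in $e^\bm$ equals that of $G(\pi)$ in $e^\bm x_{\bL}$. By Lemma~\ref{lem.triangular}, $\bm(\pi)$ is the largest $\bm$ such that $b$ occurs in $e^\bm$. So it depends only on $b$, and we may write it as $\bm(b)$.

The map $b\mapsto\bm(b)$ is injective on each $\bB(\bL)$. We claim that it is injective on their union. The Cartan embeddings $L(\Lambda_p+\Lambda_p')\to L(\Lambda_p)\ot L(\Lambda_p')$ show that $x_{\bL+\bL'}$ and $x_{\bL}\ot x_{\bL'}$ have the same annihilator. Now $b(x_{\bL}\ot x_{\bL'})$ is $bx_{\bL}\ot x_{\bL'}$ plus terms whose second factor has a weight different from that of $x_{\bL'}$. So $\bB(\bL+\bL')$ contains $\bB(\bL)$, and likewise $\bB(\bL')$. This proves the claim.

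Next let $\gamma\in\Pi_0$, $\bL\in\mc S$ and $D=\mc U^+x_{\bL}$. Since $f_\gamma x_{\bL}=0$, the space $D$ is stable under the copy of $\mf{sl}_2$ belonging to $\gamma$. By complete reducibility $e_\gamma D=D\cap e_\gamma\mb L_1$. By (C4) this space is spanned by the $G(\pi)$ with $\pi\in\mc B(\bL)$ and $\tilde f_\gamma\pi\ne0$. By (C1) it is also spanned by the $bx_{\bL}$ with $\varphi_\gamma(b)>0$. So if $bx_{\bL}=G(\pi)$, then $\varphi_\gamma(b)=0$ if and only if $\tilde f_\gamma\pi=0$.

It follows that $b\mapsto\bm(b)$ is a bijection from $\bB'$ to $\mc M$. By Lemma~\ref{lem.triangular}, in each weight space the matrix which expresses the $e^\bm$, $\bm\in\mc M$, in the basis $\bB'$ is unitriangular.
\end{proof}

\subsection{Bases on the nilpotent varieties}\label{ss.bases}
We return to the affine root system and the reduced word of Section~\ref{ss.loop}. Let $X\in\mc N$ and let $\lambda$ be admissible. The Jordan type of $X$ determines the set of paths $\mc B(\bL(X))$ by \eqref{eq.weights} and \eqref{eq.paths}. We define $\mc M(X,\lambda)$ to be the set of exponents $\bm=\bm(\pi)$, as in \eqref{eq.exponent}, of those $\pi\in\mc B(\bL(X))$ for which
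$$\tilde f_\gamma\pi=0\ \text{ for all }\gamma\in\Pi_0\qquad\text{and}\qquad\sum_pm_p(\eta_{c_p}+\eta_{d_p})=\sum_cl_c\eta_c\,.$$
The second condition says that if we take $m_p$ copies of the $p$-th chord, then each colour $c$ is used $l_c$ times.

\begin{thmgl}\label{thm.main}
Let $(K,\s)$ be as in Section~\ref{ss.reps}. Let $Y$ be a nonempty closed $K$-stable subvariety of $\mc N$, and let $Y_0\subseteq Y$ be such that $K\cdot Y_0$ is dense in $Y$. Let $\lambda$ be admissible and put
$$\mc M(Y,\lambda)=\bigcup_{X\in Y_0}\mc M(X,\lambda)\,.$$
Then the restrictions to $Y$ of the Pfaffian coefficients $u_{\lambda,\bm}$ from \eqref{eq.pfaffian}, $\bm\in\mc M(Y,\lambda)$, form a homogeneous basis of $k[Y]_\lambda$.
\end{thmgl}
\begin{proof}
By Proposition~\ref{prop.fock} we can apply Theorem~\ref{thm.demazure} to $\mc S=\{\bL(X)\mid X\in Y_0\}$, and the quotient in that theorem is the one in Proposition~\ref{prop.transmutation}. Its part of colour weight $\sum_cl_c\eta_c$ therefore has the basis $e^\bm$, $\bm\in\mc M(Y,\lambda)$. The root vector $e_{\beta_p}$ acts on $\mc F$ as a nonzero constant times multiplication by $\omega_p(X)$. So the isomorphism of Proposition~\ref{prop.transmutation} sends $e^\bm$ to a nonzero multiple of $u_{\lambda,\bm}|_Y$.
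\end{proof}

\begin{corgl}\label{cor.mult}
The graded multiplicity of $E_\lambda$ in $k[Y]$ is
$$\sum_{\bm\in\mc M(Y,\lambda)}z^{\,j_1m_1+j_2m_2+\cdots}\,.$$
\end{corgl}
\begin{proof}
The graded multiplicity is the graded dimension of $k[Y]_\lambda$, and $u_{\lambda,\bm}$ has degree $\sum_pj_pm_p$.
\end{proof}

\begin{corgl}\label{cor.free}
Let $(K,\s)$ belong to one of the ten families in the table of Section~\ref{ss.reps}, let $\chi$ be a dominant weight of $K^\circ$ and take $r$ large enough for \eqref{eq.components}. Then the functions
$$g_{\lambda,\chi}\cdot u_{\lambda,\bm}\,,\qquad(E_\lambda)^U_\chi\ne0\,,\quad\bm\in\mc M(\mc N,\lambda)\,,$$
form a homogeneous basis of the $k[\s]^{K^\circ}$-module $k[\s]^U_\chi$. The graded multiplicity in the harmonic polynomials on $\s$ of the irreducible $K^\circ$-module of highest weight $\chi$ is the sum of $z^{\sum_pj_pm_p}$ over these pairs $(\lambda,\bm)$.
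\end{corgl}
\begin{proof}
By \cite[Thms.~14,\,15]{KR}, the $K^\circ$-invariants without constant term generate the vanishing ideal of $\mc N$, and $k[\s]=k[\s]^{K^\circ}\ot\mc H$, where $\mc H$ is the space of harmonic polynomials. So $\mc H\cong k[\mc N]$ as graded $K^\circ$-modules, and $k[\s]^U_\chi$ is a graded free module whose reduction modulo those invariants is $k[\mc N]^U_\chi$. By Theorem~\ref{thm.main} and \eqref{eq.components}, the given functions restrict to a basis of $k[\mc N]^U_\chi$. Now apply the graded Nakayama Lemma.
\end{proof}

\begin{remsgl}
1.\ We spell out the data for the adjoint representations of $\Or(V)$ and $\Sp(V)$, with $r$ even. The Dynkin diagram has type $A^{(2)}_{2r-1}$. The nodes $0$ and $1$ are joined to $2$, the nodes $2,\ldots,r$ form a chain, and $r$ is the long root. Consider the words
\begin{align*}
\mathbf c&=(r)(r-1,r)\cdots(1,2,\ldots,r)\,,\\
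\mathbf d&=(0)(2,1)(3,2,0)(4,3,2,1)\cdots(r-1,\ldots,2,0)\,.
\end{align*}
For $\Or(V)$ the reduced word is $\mathbf{dcdc}\cdots$ and $\Pi_0=\{0,\ldots,r-1\}$. For $\Sp(V)$ it is $\mathbf{cdcd}\cdots$ and $\Pi_0=\{1,\ldots,r\}$. Let $X$ have $\mu_\ell$ Jordan blocks of size $\ell$. Then the weight placed at the end of the $\ell$-th factor is $\mu_\ell\varpi_0$ if that factor is $\mathbf d$, and $\frac12\mu_\ell\varpi_r$ if it is $\mathbf c$. Here $\varpi_0,\varpi_r$ are fundamental weights.\\
2.\ The triangularity in Lemma~\ref{lem.triangular} gives an intrinsic description of $\mc M(Y,\lambda)$. It is the set of $\bm$ such that $u_{\lambda,\bm}|_Y$ is not a linear combination of the $u_{\lambda,\bm'}|_Y$ with $\bm'>\bm$. In particular, the basis does not depend on $r$.\\
3.\ For the conjugation action of $\GL_n$, the tuple $\lambda$ is a pair of partitions and the Pfaffian \eqref{eq.pfaffian} is a determinant, up to sign. Its coefficients are scalar multiples of the pull-backs of the elements in \cite[Cor.~1 to Thm.~4]{T}. So Theorem~\ref{thm.main} selects from that spanning set a basis for every nilpotent orbit closure. For example, take $n=4$ and $\chi=(1,1,-1,-1)$. The graded multiplicity in $k[\mc N]$ is $z^2+z^4$. The basis consists of the coefficients of $y_1^2$ and $y_1y_3$ in the lower left $2\times2$ minor of $y_1X+y_2X^2+y_3X^3$.\\
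4.\ One can also apply the isomorphism of Proposition~\ref{prop.transmutation} to the set $\bB'$ from the proof of Theorem~\ref{thm.demazure}. This gives a second basis of $k[\mc N]_\lambda$, unitriangular to the first. For every $Y$, its nonzero restrictions to $Y$ form a basis of $k[Y]_\lambda$. So the vanishing ideals of the nilpotent orbit closures generate a distributive lattice.\\
5.\ Our orthogonal groups are the full ones. A $K^\circ$-orbit closure which is not $K$-stable, such as that of a very even class, is therefore only covered together with its $K$-conjugates. The proofs use characteristic $0$, and we have not shown that the same functions give bases in odd characteristic.
\end{remsgl}

\end{document}
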